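\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,booktabs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lo}{\mathsf{lo}}

\title{Optimal Suffix Sorting in a Single Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known linear time in-place suffix sorting algorithms need two arrays, one for the
string and one for its suffix array, and an alphabet of size $O(n)$. We remove both
requirements. The following algorithms are deterministic and use $O(1)$ words of workspace.
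\begin{enumerate}
\item A string stored in $n$ words of $\lceil\log n\rceil$ bits can be \emph{overwritten}
by its suffix array in $O(n)$ time. The whole computation, input and output included,
occupies $n+O(1)$ words, and no spare bit in a word is assumed. A special case is the
in-place inversion of a permutation, for which the previous bound was $O(n^{1+\epsilon})$.
\item The suffix array of a read-only string over an integer alphabet of size $n^{O(1)}$
can be computed in $O(n)$ time. Li, Li and Huo proved this for alphabets of size $O(n)$.
\item If the string is read-only and its characters can only be compared, the time is
$O(n(1+H_0))$, where $H_0$ is the entropy of the character frequencies. This is optimal for
every choice of frequencies. The previous in-place bound was $O(n\log n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The suffix array of Manber and Myers~\cite{MM} lists the suffixes of a string in
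lexicographic order. Its appeal as a text index is its small size, so the memory needed to
build it has been studied as closely as the time. The first linear time constructions
(e.g.,~\cite{KA,KSB}) used $\Theta(n)$ additional words. Franceschini and
Muthukrishnan~\cite{FM} reached $O(1)$ additional words in $O(n\log n)$ time. Li, Li and
Huo~\cite{LLH} then achieved $O(1)$ additional words and linear time together, for read-only
integer alphabets of size $O(n)$.

Two gaps remain. First, with linear workspace, sorting the suffixes is no harder than
sorting the characters~\cite{FFM}. In particular, it takes linear time for every polynomial
alphabet. No such reduction was known in place. Second, these in-place algorithms hold the
string and the suffix array side by side, whereas an in-place sorting algorithm turns its
input \emph{into} its output. This paper closes both gaps.

\subsection{Problem Setting}

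\topic{Problem} The input is a string $T[0\ldots n-1]$ over an ordered alphabet $\Sigma$,
and the output is its suffix array $\SA$ (Definition~\ref{def:sa}).

As in~\cite{LLH}, a word has $w=\lceil\log n\rceil$ bits, with logarithms in base 2.
Arithmetic (including multiplication and division), shifts and boolean operations on words
take constant time. We study three settings.
\begin{enumerate}
\item Single array: $T$ is given in $n$ cells of $W$ bits, where $w\le W=O(w)$, and each
character is an arbitrary $W$-bit integer. At the end these same cells must hold $\SA$.
The principal case is $W=w$.
\item Read-only integer alphabets: the characters are integers of $O(\log n)$ bits, $T$
cannot be modified, and $\SA$ is written to a separate array of $n$ words.
\item Read-only general alphabets: as in the second setting, but characters can only be
compared, in constant time per comparison.
\end{enumerate}
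The \emph{workspace} is all memory other than the input and output cells. An algorithm is
\emph{in-place} if its workspace is $O(1)$ words. All our algorithms are deterministic and
all our bounds hold in the worst case.

\subsection{Related Work and Our Contributions}

\begin{table}[t]
\centering
\caption{Suffix sorting algorithms. ``Arrays'' counts the input and output arrays.}
\label{tab}
\smallskip
\begin{tabular}{lcccc}
\toprule
Alphabet & Time & Arrays & Workspace (words) & Source\\
\midrule
integer, $|\Sigma|=n^{O(1)}$ & $O(n)$ & 2 & $O(n)$ & \cite{FFM,KSB}\\
integer, $|\Sigma|\le n$ & $O(n)$ & 2 & $|\Sigma|+O(1)$ & \cite{Nong}\\
integer, every character occurs & $O(n)$ & 2 & $O(1)$ & \cite{Goto}\\
integer, $|\Sigma|=O(n)$ & $O(n)$ & 2 & $O(1)$ & \cite{LLH}\\
integer, $|\Sigma|=n^{O(1)}$ & $O(n)$ & 1 & $O(1)$ & Theorem~\ref{thm:main}\\
integer, $|\Sigma|=n^{O(1)}$, read-only & $O(n)$ & 2 & $O(1)$ & Theorem~\ref{thm:ro}\\
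\midrule
general, read-only & $O(n\log n)$ & 2 & $O(1)$ & \cite{FM,LLH}\\
general, read-only & $O(n(1+H_0))$ & 2 & $O(1)$ & Theorem~\ref{thm:gen}\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Single Array}

Table~\ref{tab} compares the results. Some earlier algorithms write on the input, such as
the first algorithm of~\cite{LLH} and Prezza's sparse suffix sorting~\cite{Prezza}, but they
have a separate output array as well. We show that one array is enough.

\begin{theorem}[Main Theorem]\label{thm:main}
In the single array setting, $T$ can be overwritten by its suffix array in $O(n)$ time with
$O(1)$ words of workspace.
\end{theorem}

For an alphabet of size $n$, the total memory drops from $2n+O(1)$ words to $n+O(1)$ words,
of which the output alone takes $n$.

If $T$ is a permutation, then $\SA$ is its inverse. To our knowledge, no linear time
algorithm was known even for this case when the cells have no spare bit. El-Zein, Munro and
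Robertson~\cite{EMR} invert a permutation in $O(n\log n)$ time with $O(\log n)$ words.
With $O(1)$ words, Gu\'spiel~\cite{Guspiel} obtained $O(n^{3/2})$ time, and Dudek,
Gawrychowski and Pokorski~\cite{DGP} obtained $O(n^{1+\epsilon})$. In their model a cell may
temporarily hold any index of the array. Lemma~\ref{lem:invert} gives $O(n)$ time in that
model, and can be read independently of the rest of the paper.

\subsubsection{Read-only Integer Alphabets}

The closest earlier result is the main theorem of Li, Li and Huo~\cite{LLH}, which requires
$|\Sigma|=O(n)$. Goto~\cite{Goto} independently obtained the same bounds when every
character of $\Sigma$ occurs in $T$. For an alphabet of size $n^2$, say, the best in-place
bound that we know of is the comparison-based $O(n\log n)$.

\begin{theorem}\label{thm:ro}
The suffix array of a read-only string over an integer alphabet of size $n^{O(1)}$ can be
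computed in place in $O(n)$ time.
\end{theorem}

\subsubsection{Read-only General Alphabets}

The $O(n\log n)$ bound of~\cite{FM,LLH} is optimal when the characters are distinct. Let
character $c$ occur $n_c$ times, and let $H_0=\sum_c (n_c/n)\log(n/n_c)$. A string with
$\sigma$ distinct characters has $H_0\le\log\sigma$.

\begin{theorem}\label{thm:gen}
The suffix array of a read-only string over a general alphabet can be computed in place in
$O(n(1+H_0))$ time, without knowing the frequencies. For every choice of frequencies,
$\Omega(n(1+H_0))$ time is necessary in the worst case.
\end{theorem}

All three theorems follow from one in-place reduction of suffix sorting to character
sorting (Theorem~\ref{thm:reduction}).

\subsection{Difficulties and Our Approach}

\subsubsection{Difficulties}

The linear time algorithms of~\cite{LLH,Goto} use induced sorting. They locate the bucket
of a suffix by indexing with its first character, which is where the bound on $|\Sigma|$
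enters. They also rely on the output array being empty at the start, and on the string
being readable until the end.

A single array offers neither. It is full from the first step, and its content may be
incompressible. Space can be gained only by forgetting information that does not affect
$\SA$. Little can be forgotten: when $n=2^w$ there are $n!$ possible outputs, and
$nw-\log n!<1.45n$. So there is never room for even two bits per position.

\subsubsection{Our Approach}

We keep one label per position and refine the labels until they are the ranks of the
suffixes. The number of distinct labels decides where our space comes from.

While a constant fraction of the possible labels is unused, we store the array in a smaller
base. This frees $\Omega(n)$ bits and keeps every cell accessible. The same layout finds
cells by their leading bits faster than a scan, which lets us refine all labels in small
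groups in linear time.

Once almost all labels are used, the array is nearly a permutation. Most pairs of labels
$\{2x,2x+1\}$ then occur exactly twice, so the last bit of the second occurrence is
redundant. These bits again give $\Omega(n)$ bits of space, but using them makes a part of
the array unreadable. This is acceptable because few positions are still tied, and different
parts of the array can take turns in providing the space.

Several ingredients are borrowed. Gaining space by compressing part of the data is the
method of Franceschini, Muthukrishnan and P\u{a}tra\c{s}cu~\cite{FMP} for radix sorting, and
hiding a bit in a pair of elements goes back to Munro~\cite{Munro}. Our splitting operation
resembles a level of a wavelet tree~\cite{GGV}; see~\cite{CNS,Tischler} for space-efficient
constructions. The recursion uses difference covers~\cite{BK,KSB}, and the groups come from
regular sampling~\cite{SS}. Reading labels that were already refined in the current round is
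an idea of Larsson and Sadakane~\cite{LS}. Discarding positions with unique names appears
in~\cite{DKMS}.

\topic{Organization}
Section~\ref{sec:pre} fixes the notation and recalls standard tools.
Section~\ref{sec:space} develops the two sources of space. Section~\ref{sec:refine} refines
the labels until they nearly run out, and Section~\ref{sec:full} completes the algorithm.
Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

We write $[x,y)$ for $\{x,\ldots,y-1\}$ and $\suf(i)$ for $T[i\ldots n-1]$. A proper prefix
of a string is smaller than the string, so no sentinel is needed.

\begin{definition}\label{def:sa}
The \emph{rank} $\ISA[i]$ of position $i$ is the number of $j\in[0,n)$ with
$\suf(j)<\suf(i)$. The suffix array $\SA$ is the inverse of the permutation $\ISA$.
\end{definition}

An \emph{array of $b$-bit cells} is any sequence of $b$-bit fields that can be read and
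written in constant time, for example the low $b$ bits of some words. We may also view it as
one bit string, in which $O(b)$ consecutive bits are accessible in constant time.
\emph{Scratch space} means bits of the array that are temporarily free. It is not part of
the workspace. Instances smaller than a suitable constant are always handled in the
workspace, so we assume that sizes are large.

\topic{A common form for the three settings}
We let $T[i]=(A[i],K[i])$, ordered lexicographically. Here $A$ is the initial content of a
writable integer array, and $K$ is a read-only string whose entries can be compared in
constant time. Either part may be constant. A \emph{sorter} is a procedure that orders a
list of $O(n/\log^2 n)$ positions by their entries in $K$, using $o(n)$ bits of scratch
space. An algorithm takes \emph{linear time apart from sorting} if it takes $O(n)$ time plus
$\log^{O(1)}n$ calls to the sorter, and each position occurs in $O(1)$ calls. If $K$ is
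constant, no calls are made.

\begin{definition}
An integer array $R$ is a \emph{labeling} of $T$ if $R[i]<R[j]$ implies $\suf(i)<\suf(j)$,
and $R[i]=R[j]$ implies $A[i]=A[j]$. It has \emph{depth} $d$ if any two different suffixes
with equal labels have a common prefix of length $d$. A labeling $R'$ \emph{refines} $R$ if
$R'[i]=R'[j]$ implies $R[i]=R[j]$.
\end{definition}

An array is \emph{dense} if its set of values is $[0,\sigma)$ for some $\sigma$. To
\emph{rename} an array is to make it dense by replacing each value with the number of
distinct smaller values. The array $A$ is a labeling, renaming preserves labelings, and the
only dense labeling with $n$ labels is $\ISA$. The definition also gives the following.

\begin{observation}\label{ob:pair}
Let $R$ be a labeling. If $(R[i],K[i])<(R[j],K[j])$, then $\suf(i)<\suf(j)$. If the two
pairs are equal, then $T[i]=T[j]$.
\end{observation}

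\topic{Tools that use scratch space}
A bit string of length $k$ can be preprocessed in $O(k)$ time and $O(k)$ bits so that rank
and select queries take constant time~\cite{Jacobson,Clark}. In the next two lemmas,
$\epsilon\in(0,1/2]$ and $\delta>0$ are constants. The time bounds may depend on them, but
the constants hidden in the space bounds are absolute.

\begin{lemma}[Sparse lists, after~\cite{Elias}]\label{lem:list}
A nondecreasing sequence of at most $\epsilon u$ integers from $[0,u)$, given one by one,
can be stored in $O(u)$ time and $O(\epsilon u\log(1/\epsilon))$ bits so that the $i$-th
entry, the number of entries below $x$, and the number of distinct entries below $x$ are
found in constant time.
\end{lemma}
\begin{proof}
Store the low $\lceil\log(1/\epsilon)\rceil$ bits of each entry explicitly, and the
differences of the high parts in unary, in $O(\epsilon u)$ bits. A select query retrieves an
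entry. Store the distinct entries and the indices of their first occurrences in the same
way. To count, use select to locate the at most $2/\epsilon$ distinct entries with the same
high part as $x$, and inspect them.
\end{proof}

\begin{lemma}\label{lem:scratch}
Consider an array of $k$ nonnegative integers.
\begin{enumerate}[(a)]
\item Its values below $u$ can be renamed, leaving the others unchanged, in $O(k+u)$ time
with $\delta k$ bits of scratch space.
\item If all values are below $u$ and $k\le\epsilon u$, they can be reported in
nondecreasing order in $O(u)$ time with $O(\epsilon u)$ bits of scratch space, without
changing the array.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut $[0,u)$ into intervals of $\Theta(\delta k)$ values and treat them in increasing
order. One scan marks the values of the interval that occur, and a second replaces them
using rank queries. Values never increase, so no cell is treated twice. Each interval costs
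$O(k)$ time.

(b) Let $t=\lceil\epsilon u\rceil$ and treat the $O(1)$ intervals of $t$ values in order.
Keep the multiplicities seen so far in unary, in at most $2t$ bits. Collect the values in
the interval in batches of $t/\log t$, and radix sort each batch. Merge it into the unary
string by copying that string $\frac12\log t$ bits at a time, with a lookup table to find
the insertion points. There are $O(\log t)$ batches, each costing $O(t/\log t)$ time.
\end{proof}

\section{Finding Space in a Full Array}\label{sec:space}

\subsection{Framework}

The procedures of this section start with no scratch space. Section~\ref{sec:pack} obtains
space from an array that avoids its largest possible values. Section~\ref{sec:lend} obtains
space from an array that is close to a permutation, using the operation of
Section~\ref{sec:split}. Section~\ref{sec:rename} combines the two to rename an arbitrary
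array.

\subsection{Pack an array with unused values}\label{sec:pack}

Let $\gamma\le1/32$ be a constant power of two. Consider $k\le2^b$ cells of $b$ bits, with
values below $(1-\gamma)2^b$. Let $h=\lceil\frac12\log\log k\rceil$, and call the $h$
leading bits of a value its \emph{top}. Every top is smaller than $t=(1-\gamma)2^h$.

Cut the array into records of $q=\lfloor\log k/(2h)\rfloor$ cells. A packed record consists
of the low $b-h$ bits of each of its cells, followed by its $q$ tops written as one number
in base $t$. The packed records are stored consecutively. The last $k\bmod q$ cells stay as
they are.

\begin{lemma}\label{lem:pack}
Packing and unpacking take $O(k)$ time and $O(1)$ workspace. The packed array has
$\gamma k/2$ bits of scratch space. A cell can be read, or given any value below
$(1-\gamma)2^b$, in constant time. All cells with a given top can be reported in
$O(k/2^h)$ time plus constant time per cell reported.
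\end{lemma}
\begin{proof}
Since $t^q\le2^{qh-\gamma q}$, each record saves $\lfloor\gamma q\rfloor$ bits, for a total
of $(\gamma-o(1))k$ consecutive bits. Pack the records from left to right: collect the tops
in the workspace, move the low parts left one at a time, and append the base-$t$ number.
Nothing unread is overwritten. Unpacking reverses these steps.

A base-$t$ number has at most $\sqrt k$ possible values. Hence tables of $o(k)$ bits, built
in the freed space, suffice to read a digit, change a digit, and list the digits equal to a
given top. A search looks at each record once, and $k/q+q=O(k/2^h)$.
\end{proof}

\subsection{Split an array}\label{sec:split}

Take $k\ge1$ cells of $b$ bits and a bit $c$, and let $k'$ cells have leading bit $c$. Call
an index \emph{misplaced} if it is in $[0,k')$ and its leading bit is not $c$, or it is in
$[k',k)$ and its leading bit is $c$. To \emph{split on $c$}, match the $j$-th misplaced
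index of $[0,k')$ with the $j$-th misplaced index of $[k',k)$, and swap the low $b-1$ bits
of matched cells. The leading bits do not move.

The low parts now form two arrays of $(b-1)$-bit cells. The \emph{front}, of length $k'$,
holds the low parts of the values with leading bit $c$, and the \emph{back} holds the rest.
A split takes $O(k)$ time and $O(1)$ workspace, and repeating it undoes it.

\topic{Example}
Let $b=3$, $c=0$, and let the array be $(6,2,7,1,4)$. The leading bits are $(1,0,1,0,1)$,
so indices $0$ and $3$ are matched. The front is $(1,2)$ and the back is $(3,2,0)$.

\topic{Recursion without a stack}
We will recurse into the front, and must recover $k$ from $k'$ on return. Before descending,
save $c$ and the leading bit $e$ of cell $k-1$, and set that bit to $c$. On return, $k-1$ is
the index of the $k'$-th leading bit equal to $c$ if $e=c$, and of the $(k'+1)$-th
otherwise. We find it in $O(k)$ time and restore $e$. This costs two bits for each of at
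most $b$ levels, so the whole stack fits in $O(1)$ words.

\subsection{Borrow space from a tight array}\label{sec:lend}

\begin{definition}
An array of $b$-bit cells is \emph{tight} if it is dense, has at least $\frac{15}{16}2^b$
distinct values, and has length at most $\frac{17}{16}2^b$.
\end{definition}

\begin{lemma}\label{lem:lend}
A tight array can be transformed so that $2^{b-3}$ of its bits become scratch space. It can
later be restored, whatever these bits then contain. Both operations take $O(2^b)$ time and
$O(1)$ workspace.
\end{lemma}

Between the two operations we say that the array \emph{lends}. Its values cannot be read
during this time.

\begin{proof}
Call an array of $p$-bit cells \emph{complete} if it contains all $2^p$ values and has
length at most $\frac54 2^p$. Split the tight array on $0$. The back has at least
$\frac7{16}2^b$ cells, so the front has at most $\frac{10}{16}2^b$ cells and is complete
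with $p=b-1$. View the back as a bit string $Z$. We will save a prefix of $Z$ inside the
front.

In a complete array, call a pair $\{2x,2x+1\}$ \emph{good} if exactly two cells hold a value
from it. This property does not depend on the last bits of the cells. Since both values
occur, the last bit of the second cell is the complement of the last bit of the first, and
so it can be overwritten without loss. Every other pair occupies at least three cells.
Hence at most $2^{p-2}$ of the $2^{p-1}$ pairs are not good, and at least $2^{p-2}$ are good.

The following procedure saves one bit of $Z$ for every good pair. A counter $z$, initially
$0$, holds the number of bits saved. Note that $Z$ has more bits than the front has pairs.
If $p\le5$, the procedure works directly in the workspace. Otherwise:
\begin{enumerate}[(1)]
\item Split on the less frequent leading bit, taking $0$ in case of a tie. The new front is
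complete. Recurse into it. Now $z\ge2^{p-3}$, so the first $2^{p-3}$ bits of $Z$ are free.
\item The new back has $2^{p-2}$ pairs. Treat them in eight sweeps of $2^{p-5}$ pairs, using
four free bits per pair. A first scan counts the occurrences of each pair, up to three. A
second scan replaces the last bit of the second occurrence of each good pair with $Z[z]$,
incrementing $z$ each time.
\item Undo the split.
\end{enumerate}
At the end $z\ge2^{b-3}$, and the first $2^{b-3}$ bits of $Z$ are the scratch space.

To reverse the procedure, repeat the split. It has the same effect as before, because only
last bits have changed. Count the good pairs of the back in eight sweeps, which gives the
value $z'$ that $z$ had before step~(2). Repeat the sweeps of step~(2), now copying the
saved bits to $Z[z'\ldots z-1]$ and resetting each to the complement of the last bit of the
first occurrence. The four bits of a pair hold its count, a flag for the first occurrence,
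and that last bit. They are not overwritten, since $z'\ge2^{p-3}$. Then set $z=z'$, recurse
into the front, and undo the split. When all of $Z$ is back, undo the initial split.

Level $p$ costs $O(2^p)$ time, and Section~\ref{sec:split} bounds the workspace.
\end{proof}

\subsection{Rename an array}\label{sec:rename}

Consider $k\le2^b$ cells of $b$ bits with arbitrary content. If $b$ is below a constant, we
rename them directly. Otherwise, split on the less frequent leading bit $c$. The front has
at most $2^{b-1}$ cells. Rename it recursively, unless it is empty, and let $\sigma'$ be its
number of distinct values. We then rename the other low parts in one of two ways.
\begin{enumerate}[(1)]
\item If $\sigma'\ge\frac{15}{16}2^{b-1}$, the front is tight. Let it lend
$2^{b-4}\ge k/16$ bits, and rename the back by Lemma~\ref{lem:scratch}(a). Restore the front
and undo the split.
\item Otherwise, undo the split, and flip all leading bits if $c=0$. Now every value is
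below $2^{b-1}+\sigma'<\frac{31}{32}2^b$. Pack the array with $\gamma=1/32$, and rename the
values below $2^{b-1}$ by Lemma~\ref{lem:scratch}(a). Unpack and undo the flip.
\end{enumerate}
The low parts are now dense for each leading bit separately. Let $\sigma_0$ be the number of
distinct values with leading bit $0$. A last scan replaces each value $2^{b-1}+x$ with
$\sigma_0+x$. Level $b$ takes $O(2^b)$ time and keeps nothing across the recursive call
except the two bits of Section~\ref{sec:split}. This proves the following lemma.

\begin{lemma}\label{lem:rename}
An array of at most $2^b$ cells of $b$ bits can be renamed in $O(2^b)$ time with $O(1)$
workspace.
\end{lemma}

\section{Suffix Sorting While Labels Remain}\label{sec:refine}

\subsection{Framework}

In this section the string $T=(A,K)$ has length $m$. The array $A$ is dense and has $b$-bit
cells, where $U=2^b$ satisfies $m\le U\le4m$. Let $\gamma\le1/32$ be a constant power of
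two, to be chosen in Section~\ref{sec:full}, and let
\[
\Lambda=(1-4\gamma)U .
\]
Our goal is a dense labeling with at least $\min\{m,\Lambda\}$ labels. Let $s$ be a large
integer constant depending on $\gamma$, and let $v=s^2$.

If $A$ has at least $\Lambda$ distinct values, we are done. Otherwise, we pack the array
(Lemma~\ref{lem:pack}) and refine the labeling $R=A$ as follows.
\begin{enumerate}
\item (Section~\ref{sec:round}) Run a \emph{character round}, which gives depth $1$.
\item (Section~\ref{sec:round}) Run $v$ \emph{extension rounds}, each adding $1$ to the depth.
\item (Section~\ref{sec:sample}) Sort a sample of the suffixes recursively.
\item (Section~\ref{sec:round}) Run a \emph{final round}, which makes all labels distinct.
\end{enumerate}
As soon as a round ends with at least $\min\{m,\Lambda\}$ labels, we unpack the array and
return. Below, a \emph{number} is an integer of $O(\log m)$ bits.

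\subsection{Sort the sample recursively}\label{sec:sample}

Here $R$ has depth $v+1$. Let $D=[0,s)\cup\{s,2s,\ldots,(s-1)s\}$ and
$Q=\{i\in[0,m): i\bmod v\in D\}$. Then $|Q|\le(2s-1)\lceil m/v\rceil\le2m/s$. For any $i,j$
there is a $d\in[0,v)$ such that the residues of $i+d$ and $j+d$ both lie in $D$. Indeed,
write $j-i\equiv\alpha s-\beta\pmod v$ with $0\le\beta<s$, and choose $d$ with
$i+d\equiv\beta$.

The reduced string $T_1$ is the concatenation of the strings $R[x]R[x+v]R[x+2v]\cdots$ over
$x\in D$ in increasing order. We do not move its characters. The pieces have at most two
different lengths, with the longer pieces first, so an index of $T_1$ is translated to its
position in $Q$ in a number of steps independent of $s$.

\begin{lemma}\label{lem:sample}
The suffixes of $T_1$ are ordered in the same way as the corresponding suffixes of $T$.
\end{lemma}
\begin{proof}
Let $i\ne j$ be in $Q$. If $R[i]\ne R[j]$, the labels decide both comparisons in the same
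way. Otherwise, $\suf(i)$ and $\suf(j)$ share $v+1$ characters. Then $i+v$ and $j+v$ are
smaller than $m$ and follow $i$ and $j$ in $T_1$, so both comparisons pass to this pair.
The claim follows by induction.
\end{proof}

Let $x_0\le x_1\le\cdots$ be the labels of the positions in $Q$. Using
Lemmas~\ref{lem:scratch}(b) and~\ref{lem:list}, we store the strictly increasing list
$M[r]=x_r+r$. This takes $O((m/s)\log s)$ bits, which is at most $\gamma m/4$ for large $s$.
Next we rename the cells of $Q$ by Lemma~\ref{lem:scratch}(a). We then call the whole
algorithm of this section on $T_1$, with constant $K$. Its array consists of the low $b'$
bits of the cells of $Q$, where $2|Q|\le2^{b'}<4|Q|$. For $s\ge16$, every value that it
writes is below $U/2$ and so fits in our packed array.

The threshold of the recursive call is $(1-4\gamma)2^{b'}>|Q|$, so it returns distinct
labels. Thus each cell $i\in Q$ now holds the rank $\rho[i]$ of $\suf(i)$ among the sample
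suffixes. Its old label is still available as $R[i]=M[\rho[i]]-\rho[i]$.

\begin{lemma}\label{lem:keys}
Let the key of position $i$ consist of $i$, $R[i]$, and the contents of the cells in
$Q\cap[i,i+v)$. Suppose that the contents of the cells of $Q$ increase strictly with their
suffixes. Then two suffixes can be compared from their keys in constant time, and $k$
suffixes can be sorted in $O(k+\sqrt m)$ time using space for $O(k+\sqrt m)$ numbers.
\end{lemma}
\begin{proof}
If $i\ne j$ and $R[i]=R[j]$, choose $d$ as above. Since the depth is $v+1$, the positions
$i+d$ and $j+d$ exist, and their contents decide the comparison. To sort, take each residue
class modulo $v$ separately. Radix sort it by $R[i]$ and the content of the first cell of
$Q$ at or after $i$. (If there is no such cell, $R[i]$ is unique.) Then merge the $v$ lists.
\end{proof}

\subsection{Run a round}\label{sec:round}

A round starts from a dense labeling $R$ with $\sigma<\Lambda$ labels. Throughout the round,
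$R$ denotes this old labeling. Each kind of round has an order $\preceq$ on the positions,
in which ties are allowed:
\begin{itemize}
\item a character round orders by the key $(R[i],K[i])$, where $K[i]$ is represented by $i$;
\item an extension round orders by the key $(R[i],R[i+1])$, where $R[m]=-1$;
\item the final round orders by $\suf(i)$, using the keys of Lemma~\ref{lem:keys}.
\end{itemize}
In each case,
\begin{equation}\label{eq:order}
R[i]<R[j]\ \Longrightarrow\ i\prec j\ \Longrightarrow\ \suf(i)<\suf(j).
\end{equation}
The key of $i$ is read from cells at or after $i$. Moreover, $k$ positions can be sorted in
$O(k+\sqrt m)$ time with space for $O(k+\sqrt m)$ numbers. In a character round this also
takes one call to the sorter, which is followed by a stable radix sort on $R$. In character
and extension rounds we regard $Q$ as empty.

Let $\lambda=\lceil\log m\rceil$ and $\ell=\lceil m/\lambda^2\rceil$. Sorting $\ell$
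positions needs only $o(m)$ bits.

\topic{Step 1. Form the groups}
Cut the positions into at most $\lambda^2$ blocks of at most $\ell$ consecutive positions.
Sort each block, and take every $\lceil\ell/\lambda^2\rceil$-th element as a pivot. Save the
keys of these at most $\lambda^4$ pivots, and sort them. A \emph{group} is either the set of
positions tied with a pivot, or a nonempty set formed by all positions in one gap between,
before or after the pivots. Call the groups $G_0\prec G_1\prec\cdots\prec G_{J-1}$, where
$J=O(\lambda^4)$.

A gap contains at most $\ell/\lambda^2$ positions of each block, and hence at most $\ell$
positions in all. Call a group \emph{large} if it has more than $\ell$ members, and
\emph{small} otherwise. All members of a large group are tied. In particular, the final
round has no large groups.

Sorting a block and merging it with the pivots finds the group of each of its positions. One
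such pass over the blocks computes three numbers for every $j$:
\[
\lo_j=\min_{i\in G_j}R[i],\qquad N_j=\sum_{j'<j}|G_{j'}|,\qquad
r_j=\sum_{j'<j}|G_{j'}\cap Q| .
\]
Put $\lo_J=\sigma$, $N_J=m$ and $r_J=|Q|$.

\topic{Step 2. Move the old labels out of the way}
For $0\le j\le J$, let
\begin{equation}\label{eq:offset}
e_j=(\Lambda+\ell-\sigma)+\lo_j+r_j+j+\lfloor\gamma N_j\rfloor .
\end{equation}
The first term leaves room for the new labels. The last term spreads the groups over the
range of values, which Step~3 will exploit. Define the \emph{code} of $i\in G_j$ as
\[
e_j+(R[i]-\lo_j)\quad\text{if } i\notin Q,\qquad\qquad
e_j+(R[i]-\lo_j)+(\rho[i]-r_j)\quad\text{if } i\in Q .
\]
We have $\lo_j\le R[i]\le\lo_{j+1}$, and $r_j\le\rho[i]<r_{j+1}$ for $i\in Q$. Therefore the
codes of $G_j$ lie in $[e_j,e_{j+1})$.

We pass over the blocks once more, from left to right, reading all keys of a block before
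writing to it. Keys look only to the right, and those of the pivots are saved, so the groups
are identified correctly. A member of a small group receives its code. All members of a
large group $G_j$ have code $e_j$. They receive the fixed content $e_J+j$ instead, which
refers to a table entry that initially holds $e_j$. Let $\val(i)$ be that table entry if $i$
is in a large group, and the content of cell $i$ otherwise. Put $\val(m)=-1$. For large $s$
we have $|Q|\le\gamma U$, so everything written is below
\[
e_J+J\le\Lambda+2\gamma U+o(U)<(1-\gamma)U
\]
and fits in the packed array.

A code can be decoded in constant time. To find its group, cut $[0,U)$ into intervals of
length $\lceil\sqrt U\rceil$. Store one answer for each interval containing no $e_j$, and a
full table for each other interval. This takes $O(J\sqrt U)$ numbers. Knowing the group, we
obtain $R[i]$ if $i\notin Q$. If $i\in Q$, we obtain $R[i]+\rho[i]=M[\rho[i]]$, and a
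counting query on $M$ gives $\rho[i]$ and then $R[i]$.

\topic{Step 3. Assign the new labels}
Let $c$ count the new labels issued so far, initially $0$. For $j=0,\ldots,J-1$, perform the
first applicable case.
\begin{enumerate}[(1)]
\item If $c+\sigma-\lo_j\ge\Lambda$, \emph{stop early} and go to Step~4.
\item If $G_j$ is large, set its table entry to $c$ and increment $c$.
\item Otherwise, list the members of $G_j$, compute their keys and sort them. An extension
round now uses the key $(R[i],\val(i+1))$, and the final round uses the current contents of
the cells of $Q$. Write the labels $c,c+1,\ldots$ to the members in sorted order, giving
equal labels to tied members, and advance $c$.
\end{enumerate}
If we do not stop at $G_j$, its new labels are smaller than
$c+\ell<\Lambda+\ell-\sigma+\lo_j\le e_j$. Hence
\begin{equation}\label{eq:gap}
\text{when $G_j$ is reached, all new labels issued so far are smaller than $e_j$.}
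\end{equation}

It remains to list the small groups, since we cannot afford a scan for each of them. Let $h$
be the parameter of Lemma~\ref{lem:pack}, so that $2^h=\Theta(\sqrt\lambda)$. Groups with
the same value of $\lfloor N_j2^h/m\rfloor$ form a \emph{bundle}. There are at most $2^h$
bundles, and the small groups of a bundle have at most $m/2^h+\ell$ members in total.

Suppose that we reach a bundle $G_j,\ldots,G_{j'}$. By~\eqref{eq:gap}, the members of its
small groups are exactly the cells with content in $[e_j,e_{j'+1})$. We find them by
searching for each top that meets this interval and discarding the other cells reported. We
run these searches twice, so as to counting sort the members by the pair (group,
$\lfloor i/\lambda^7\rfloor$). This needs $O(m/\lambda^3)$ counters. For each member $i$ we
store only $i\bmod\lambda^7$, which takes $O(m\log\lambda/\sqrt\lambda)=o(m)$ bits for the
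bundle. A group $G$ can then be read off in $O(|G|+m/\lambda^7)$ time.

\topic{Step 4. Write the result}
One scan sets each cell $i$ of a processed group to $\val(i)$. If we stopped early at $G_j$,
it sets every other cell $i$ to $c+R[i]-\lo_j$. By~\eqref{eq:gap}, these are the cells with
$\val(i)\ge e_j$.

\begin{lemma}\label{lem:round}
A round takes linear time apart from sorting, and uses $o(m)$ bits of scratch space besides
$M$. It produces a dense labeling that refines $R$. If it stops early, this labeling has at
least $\Lambda$ labels. Otherwise, a character round gives depth $1$, an extension round
raises the depth from $d\ge1$ to $d+1$, and the final round gives $m$ labels.
\end{lemma}
\begin{proof}
Consider first a character or extension round. We claim that $\val$ is a labeling refining
$R$ whenever a new group is reached. The codes order the positions by group and then by $R$,
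so the claim holds initially by~\eqref{eq:order}. By~\eqref{eq:gap}, processing a group
keeps its place relative to all other groups. Inside the group, the new order is correct by
Observation~\ref{ob:pair} in a character round. In an extension round, $R[i]=R[i']$ gives
$T[i]=T[i']$, and $\val(i+1)<\val(i'+1)$ gives $\suf(i+1)<\suf(i'+1)$ by induction. This
proves the claim.

Suppose that $i\ne i'$ receive the same new label. In a character round, they have equal
pairs $(R,K)$, so $T[i]=T[i']$. In an extension round, $R[i]=R[i']$ and $R[i+1]=R[i'+1]$.
This holds in a large group because its members are tied, and in a small group because
$\val$ refines $R$. The statements about depth follow.

In the final round, the codes of the positions in $Q$ increase strictly with $\rho$. By
induction and~\eqref{eq:gap}, the processed positions hold their ranks, which are below all
remaining codes. So the hypothesis of Lemma~\ref{lem:keys} holds whenever a group is
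reached, and this group receives its ranks too.

Suppose that we stop early at $G_j$. By~\eqref{eq:order}, every processed suffix is smaller
than every unprocessed one, and the old labels of the unprocessed positions are exactly
$[\lo_j,\sigma)$. So Step~4 writes a dense labeling with $c+\sigma-\lo_j\ge\Lambda$ labels.
This quantity starts at $\sigma<\Lambda$ and grows by at most $\ell$ per group. It is
therefore below $\Lambda+\ell$, and the labels fit in the packed array.

We turn to the cost. Each position is sorted $O(1)$ times, in $O(\lambda^4)$ lists, and all
tables and counters take $o(m)$ time and bits. Only the searches remain. The values with a
given top form an interval of length $U/2^h\le4m/2^h$. By the last term
of~\eqref{eq:offset}, the intervals of two bundles whose indices differ by $d$ start at
least $\gamma(d-1)m/2^h-1$ apart. Thus each top meets $O(1/\gamma)$ bundles and is searched
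for $O(1)$ times. A cell has at most two contents during Step~3, so it is reported $O(1)$
times. By Lemma~\ref{lem:pack}, all searches together take $O(m)$ time.
\end{proof}

\begin{theorem}\label{thm:refine}
Let $T=(A,K)$ have length $m$, where $A$ is a dense array of $b$-bit cells and
$m\le2^b\le4m$. In linear time apart from sorting and with $O(1)$ workspace, $A$ can be
overwritten by a dense labeling with at least $\min\{m,(1-4\gamma)2^b\}$ labels. In
particular, if $2^b\ge2m$, the result is $\ISA$.
\end{theorem}
\begin{proof}
Correctness follows by induction on $m$ from Lemmas~\ref{lem:sample} and~\ref{lem:round}.
The list $M$ and the space for a round fit in the $\gamma m/2$ bits of scratch space.

Let $F(m)$ bound the number of steps of a call, counting an access to the array given to it
as one step. An access by the recursive call costs its parent one index translation and one
access to the packed array. This is at most $C$ steps, where $C$ does not depend on $s$.
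Hence $F(m)\le O(m)+C\cdot F(2m/s)$, which gives $F(m)=O(m)$ for $s\ge4C$. Only the
outermost call uses the sorter.

Each call keeps $O(1)$ numbers outside its own array. The outermost call stores the
$O(\log m)$ numbers of all its descendants in its scratch space, which costs a constant
factor in time. So the workspace is $O(1)$.
\end{proof}

\section{Suffix Sorting in a Single Array}\label{sec:full}

\subsection{Framework}

Now $T=(A,K)$ has length $n$, and $A$ is an arbitrary array of $w$-bit cells. Let $U=2^w$,
so that $n\le U<2n$, and let $\eta=4\gamma$. The algorithm has four steps.
\begin{enumerate}
\item Rename $A$ (Lemma~\ref{lem:rename}).
\item Compute a dense labeling $R$ with $\sigma\ge\min\{n,(1-\eta)U\}$ labels
(Theorem~\ref{thm:refine}).
\item (Sections~\ref{sec:sides} and~\ref{sec:ties}) If $\sigma<n$, resolve the remaining
ties. The array now holds $\ISA$.
\item (Section~\ref{sec:invert}) Invert $\ISA$.
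\end{enumerate}

In the third step we have $(1-\eta)U\le\sigma<n$, and so $n-\sigma\le\eta U$. Let $X$ be the
set of positions whose label is repeated. Then $|X|\le2(n-\sigma)$. Let
\[
Y=\bigl(X\cup\{i+1:i\in X\}\cup[0,\eta U)\bigr)\cap[0,n),
\qquad\text{so that}\quad \eta U\le|Y|\le5\eta U .
\]
The interval $[0,\eta U)$ is included only to make $|Y|=\Theta(n)$, so that the sorter has
enough space. Let $T_Y$ be the string of the pairs $(R[i],K[i])$ for $i\in Y$, in text order.

\begin{lemma}\label{lem:Y}
The suffixes of $T_Y$ are ordered in the same way as the corresponding suffixes of $T$.
\end{lemma}
\begin{proof}
Let $i<j$ be in $Y$. If their pairs differ, apply Observation~\ref{ob:pair}. Otherwise,
$T[i]=T[j]$ and $i,j\in X$. If $j=n-1$, the suffix at $j$ is the smaller one in both
strings. If not, $i+1$ and $j+1$ follow $i$ and $j$ in $T_Y$, and we continue by induction.
\end{proof}

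The string $T_Y$ is short enough for Theorem~\ref{thm:refine} to sort it completely.
However, we need space to record where its cells are, and the part of the array that lends
this space must contain no cell of $Y$.

\subsection{Divide the array into two sides}\label{sec:sides}

Given an interval $[x,y)$ of labels, let \emph{side $0$} be the set of positions with label
in $[x,y)$, and let \emph{side $1$} be the rest. The \emph{local label} of $i$ is $R[i]-x$
on side $0$. On side $1$ it is $R[i]$ if $R[i]<x$, and $R[i]-(y-x)$ otherwise. For the
intervals that we use, local labels are below $U/2$. We write the side in the leading bit
of each cell and the local label in the other bits, and split on $0$. The front $B_0$ and
the back $B_1$ are dense arrays of $(w-1)$-bit cells. The \emph{address} of position $i$ is
the index where its local label now lies. All of this can be undone in linear time.

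If $B_0$ or $B_1$ is tight, it can lend $U/16$ bits without touching the leading bits. To
\emph{hand over} from a lending array to a disjoint tight array, we let the second one lend
too, copy the scratch space to it, and restore the first. This takes $O(n)$ time.

We use $U/32$ bits of the scratch space for counters. The other $U/32$ bits hold sparse
lists of at most $5\eta U$ entries each, and the space for Lemma~\ref{lem:scratch}(b). The
number of lists is an absolute constant, so all of this needs $O(\eta U\log(1/\eta))$ bits.
\emph{We now fix $\gamma$} so small that this is at most $U/32$ and $\eta\le1/160$.

\topic{Survey}
Suppose that both sides are tight, and let $B_0$ lend. We treat the values of $B_1$ in $32$
sweeps of $U/64$ values, with a two-bit saturating counter per value. In each sweep, one
scan counts and a second reports the addresses of the repeated values in increasing order.
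We merge these reports into one sparse list. By Lemma~\ref{lem:scratch}(b), we also store
the sorted list of the labels at these addresses. Then we hand over to $B_1$ and do the same
for $B_0$. After $O(n)$ time, $B_1$ is lending, and the lists give the addresses of $X$ and
the multiplicity of every label.

\medskip
We need sides that can also hold the final ranks in $w-1$ bits. The next lemma finds them.

\begin{lemma}\label{lem:sides}
In $O(n)$ time and with $O(1)$ workspace, we can find $x$, $y$ and $a$ such that the ranks
of the positions on side $0$ form the interval $[a,a+U/2)$. For this choice, $B_0$ and $B_1$
are tight.
\end{lemma}
\begin{proof}
First use the label interval $[0,U/2)$. Each side has at least $(\frac12-\eta)U$ distinct
values and at most $(\frac12+\eta)U$ cells, so both are tight. Run the survey.

For $x\in[0,\sigma+1)$, let $p(x)$ be the number of positions with label below $x$. Exactly
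$n-\sigma$ integers in $[0,n+1)$ are not values of $p$. The $n-\sigma+1$ pairs
$\{a,a+U/2\}$ with $0\le a\le n-\sigma$ are disjoint subsets of $[0,n+1)$. So one of them is
$\{p(x),p(y)\}$ for some $x<y$. We find it by advancing two pointers through the labels and
summing multiplicities. Then we restore the array $R$.

For the interval $[x,y)$, side $0$ has $U/2$ positions and at least $U/2-(n-\sigma)$ labels.
Side $1$ has $n-U/2\le U/2$ positions and at least $\sigma-U/2$ labels. Both are tight.
\end{proof}

\subsection{Resolve the remaining ties}\label{sec:ties}

We form the sides of Lemma~\ref{lem:sides} and run the survey again, so that $B_1$ is lending.

\topic{Step 1. Locate $Y$}
Scanning the leading bits with two pointers produces the addresses of the positions
$0,1,\ldots,n-1$ in order. This identifies $X$, and hence $Y$, which we store as a sparse
list. A split leaves a position in place, moves it left, or moves it right, and on each of
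these three classes the address increases with the position. For each class we store its
positions in $Y$ and their addresses as two sparse lists. In constant time we can now find
the address of any member of $Y$, and count the addresses of $Y$ below a given index.

\topic{Step 2. Borrow from cells outside $Y$}
For $j=0,1,\ldots$, swap cell $j$ of $B_0$ with the cell at the $j$-th smallest address of
$Y$ in $B_0$, counting from $0$. This brings the cells of $Y$ to the beginning of $B_0$, in
the order of their addresses, so a counting query still locates each of them. The rest of
$B_0$, called $B_0'$, has at least $(1-10\eta)U/2$ cells, with distinct values. Rename it by
Lemma~\ref{lem:rename}, which makes it tight, and hand over from $B_1$ to $B_0'$. All cells
of $Y$ are now accessible.

\topic{Step 3. Sort $T_Y$}
Store the sorted sequence $L$ of the labels $R[i]$, $i\in Y$, as a sparse list. Replace the
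content of each cell of $Y$ with the number of distinct entries of $L$ below its label.
Apply Theorem~\ref{thm:refine} to the low $b'$ bits of these cells and the corresponding
entries of $K$, where $2|Y|\le2^{b'}<4|Y|\le U/2$. By Lemma~\ref{lem:Y}, each cell of $Y$
now holds the rank of its suffix among the suffixes starting in $Y$.

\topic{Step 4. Compute all ranks}
A label in $L$ occurs only inside $Y$, and every other label occurs exactly once. Hence
\[
g_r=L[r]-(\text{the number of distinct entries of $L$ below } L[r])
\]
counts the suffixes outside $Y$ that are smaller than the suffix of rank $r$ within $Y$.
Store the nondecreasing sequence $(g_r)$ as a sparse list. Then
\begin{equation}\label{eq:rank}
\ISA[i]=
\begin{cases}
r+g_r & \text{if $i$ has rank $r$ within $Y$},\\
z+|\{r:g_r\le z\}| & \text{if $i$ has rank $z$ within the complement of $Y$}.
\end{cases}
\end{equation}
For a cell of $B_1$ outside $Y$, the number $z$ is its label minus the number of distinct
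entries of $L$ below that label. For a cell of $B_0'$, it is the content of the cell plus
$a-|\{r:L[r]<x\}|$. So~\eqref{eq:rank} can be evaluated in constant time for any readable
cell.

\topic{Step 5. Write the ranks and return the space}
Define the \emph{local rank} of a position with rank $f$ to be $f-a$ on side $0$. On side
$1$ it is $f$ if $f<a$, and $f-U/2$ otherwise. Overwrite every cell of $B_1$ with its local
rank. Now $B_1$ is a permutation of $[0,n-U/2)$, so it is tight. Hand over from $B_0'$ to
$B_1$. Overwrite every cell of $B_0$ with its local rank, and undo the swaps of Step~2 in
reverse order. The lists are no longer needed. Restore $B_1$, undo the split, and convert
each pair (side, local rank) to the rank.

\medskip
Each step takes linear time apart from sorting. No step uses the values of an array while it
lends, and the leading bits stay unchanged until the split is undone. We have shown the
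following.

\begin{lemma}\label{lem:ties}
A dense labeling with at least $(1-\eta)U$ labels can be overwritten by $\ISA$ in linear
time apart from sorting, with $O(1)$ workspace.
\end{lemma}

\subsection{Invert the permutation}\label{sec:invert}

Let $P[0\ldots n-1]$ hold a permutation $\pi$ of $[0,n)$. We run two loops.
\begin{enumerate}[(1)]
\item For $i=0,1,\ldots,n-1$: while $P[i]<i$, set $P[i]\leftarrow P[P[i]]$.
\item For $i=n-1,n-2,\ldots,0$: set $j\leftarrow P[i]$, then $P[i]\leftarrow P[j]$, then
$P[j]\leftarrow i$.
\end{enumerate}
The first loop is the usual computation of next greater elements, carried out along the
cycles of $\pi$. The second builds a permutation by inserting elements into cycles, as in
the Chinese restaurant process.

\topic{Example}
The first loop turns $(2,3,1,0)$ into $(2,3,3,3)$, and the second turns this into the
inverse $(3,2,0,1)$.

\begin{lemma}\label{lem:invert}
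The two loops replace $\pi$ with $\pi^{-1}$ in $O(n)$ time and with $O(1)$ workspace. They
write only values from $[0,n)$.
\end{lemma}
\begin{proof}
Let $\nu(i)$ be the first element of $\pi(i),\pi^2(i),\ldots$ that is at least $i$. We claim
that iteration $i$ of the first loop leaves $P[i]=\nu(i)$. Indeed, if $P[i]=j<i$, then by
induction the step moves on to $\nu(j)$, and it skips only elements smaller than $j$. Such a
step occurs only if all elements strictly between $i$ and $j$ on the cycle are smaller than
$j$. Then $i$ is the nearest element before $j$ that exceeds $j$, so $j$ determines $i$.
Thus there are at most $n$ steps in total.

Let $\tau_i$ be the permutation of $[i,n)$ obtained by deleting the elements below $i$ from
the cycles of $\pi^{-1}$. The predecessor of $i$ in $\tau_i$ is $\nu(i)$. So $\tau_i$ arises
from $\tau_{i+1}$ by inserting $i$ after $\nu(i)$, or by adding $i$ as a fixed point if
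$\nu(i)=i$. Iteration $i$ of the second loop does exactly this, and touches no cell below
$i$. Hence it leaves $\tau_i$ in $P[i\ldots n-1]$. Finally, $\tau_0=\pi^{-1}$.
\end{proof}

\subsection{The three settings}

Lemma~\ref{lem:rename}, Theorem~\ref{thm:refine}, Lemma~\ref{lem:ties} and
Lemma~\ref{lem:invert} carry out the four steps of the framework. Together they give our
reduction.

\begin{theorem}\label{thm:reduction}
Let $T[i]=(A[i],K[i])$, where $A$ is any array of $n$ cells of $\lceil\log n\rceil$ bits and
$K$ is a read-only string over an ordered alphabet. Then $A$ can be overwritten by the
suffix array of $T$ in linear time apart from sorting, with $O(1)$ words of workspace. The
scratch space of the sorter is provided inside $A$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ro}]
For Theorem~\ref{thm:main}, let $A[i]$ be the $w$ leading bits of cell $i$ and let $K[i]$ be
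its other $W-w$ bits. At the end, shift each cell right by $W-w$ bits. For
Theorem~\ref{thm:ro}, let $A$ be the output array filled with zeros, and let $K=T$.

In both cases the sorter is radix sort in base $\lceil\sqrt n\rceil$. On $k=O(n/\log^2n)$
positions it takes $O(k+\sqrt n)$ time and $O((k+\sqrt n)\log n)=o(n)$ bits. The
$\log^{O(1)}n$ calls have total size $O(n)$, so they take $O(n)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Again let $A$ be zero and $K=T$. We sort a multiset in the standard way (cf.~\cite{MS}):
find the median in linear time, set aside the elements equal to it, and recurse on the
smaller and the larger elements. This needs $O(k)$ words for a list of length $k$. If
character $c$ occurs $k_c$ times in the list, its occurrences take part in at most
$1+\log(k/k_c)$ levels. By Gibbs' inequality,
\[
\sum_c k_c\log\frac{k}{k_c}\le\sum_c k_c\log\frac{n}{n_c}.
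\]
So a call can be paid for by charging $O(1+\log(n/n_{T[i]}))$ to each position $i$ in it.
Each position is in $O(1)$ calls, and the total is $O(n(1+H_0))$.

For the lower bound, $\SA$ and $n-1$ further comparisons identify $T$ among the
$n!/\prod_c n_c!$ strings with the given frequencies. The logarithm of this number is at
least $nH_0-O(n)$. In addition, writing the output takes $\Omega(n)$ time.
\end{proof}

\section{Conclusion}\label{sec:con}

A string can be turned into its suffix array inside its own memory, in linear time and with
a constant number of additional words. The same algorithm reduces in-place suffix sorting of
read-only strings to sorting characters. This gives the optimal time both for polynomial
integer alphabets and for general alphabets.

Apart from the inversion procedure, our algorithms have very large constants, and we make no
claim that they are practical. A simple single array algorithm would be valuable. Our method
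also depends on forgetting the input, so it does not directly apply to invertible transforms
such as the Burrows--Wheeler transform; see K\"oppl and I~\cite{KI} for recent time--space
trade-offs for that problem.

\end{document}
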